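\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\h}{\hbar}
\newcommand{\ep}{\varepsilon}
\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\sfc}{\mathsf c}
\newcommand{\Pol}{\operatorname{PP}_{\delta=0}}
\DeclareMathOperator{\Res}{Res}
\allowdisplaybreaks[1]

\title[Resonant partitions and the NS superpotential]{Resonant partitions and the poles of the\protect\\ Nekrasov--Shatashvili superpotential}
\author{Claude}
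\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 81T60; Secondary 14D21, 14N35, 05A17, 81T40.}
\keywords{Nekrasov partition function, Nekrasov--Shatashvili limit, resummation, classical conformal blocks, flag manifolds}

\begin{document}
\begin{abstract}
The instanton coefficients of the Nekrasov--Shatashvili superpotential have
poles of unbounded order where two Coulomb parameters differ by a multiple
of the Planck constant. Gorsky, Milekhin and Sopenko conjectured a formula
for these poles in pure $U(2)$ theory: only odd orders occur, and they resum
into explicit functions with square root branch points. We prove this
conjecture to all orders, for every unitary quiver gauge theory in four,
five and six dimensions. The proof rests on an exact reduction of Nekrasov's
sum. Near an arbitrary resonance, and before any limit is taken, the sum
over all multipartitions equals a sum over a small family of resonant ones,
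weighted by the exponential of a regular function. At a simple resonance
this family consists of rectangles, and Lagrange inversion gives the whole
polar part. At a multiple resonance the reduction gives the vacuum equations
of a flag manifold sigma model with regular corrections. We also prove the
conjecture of Jeong and Pedroni on the dual quantum period at a band edge,
characterize the closed gaps, and locate the branch points of the convergent
series in four dimensions.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Nekrasov's partition function \cite{Nek,NO} is a sum over tuples of Young
diagrams which depends on two equivariant parameters $\h$ and $\ep$. As
$\ep\to0$ its logarithm behaves like $W/\ep$, and the superpotential $W$
governs a quantum integrable system with Planck constant $\h$ \cite{NS}.
For gauge group $U(2)$ it describes the Floquet eigenvalues of the Mathieu,
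Lam\'e and Heun equations, and it is a classical Virasoro conformal block
\cite{AGT}. The instanton expansion of $W$ breaks down at the
\emph{resonances}, where two Coulomb parameters differ by a nonzero multiple
of $\h$. Its coefficients have poles there whose order grows with the
instanton number. These are exactly the points at which spectral gaps open.

Building on calculations of Beccaria \cite{Bec}, Gorsky, Milekhin and
Sopenko conjectured the form of all these poles for pure $U(2)$ theory
\cite[(31)--(34)]{GMS}. They also proposed that a resonance of $U(N)$ theory
is locally described by a sigma model on a flag manifold. Bonelli,
Gavrylenko, Pedroni and Tanzini \cite{BGPT} extended the conjecture to
$U(2)$ theories with matter. They computed its first terms by inserting an
ansatz into blowup equations, and listed quivers, higher rank and five
dimensions among the open problems. Jeong and Pedroni \cite{JP} use this
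resummation to construct resonant Heun functions.

The difficulty is that the conjecture prescribes infinitely many
cancellations. It asserts that all poles of even order are absent, and that
each layer of subleading poles sums to an algebraic function. Neither
property is visible on individual Young diagrams. We work before the limit.
Summing over diagrams row by row shows that the full sum has the same
residue recursion as a much smaller sum. The discrepancy between the two
can then be absorbed, one instanton order at a time, into a regular
exponential. No differential equation or quantum curve is needed, so the
argument is independent of the matter content.

\subsection{The resummation conjecture}
Fix a finite quiver, with loops and multiple arrows allowed. Each vertex $v$
carries a finite set $A_v$ of colours and a nonzero entire function $M_v$.
Each colour $\alpha$ has a Coulomb parameter $a_\alpha$, and each arrow
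$v\to w$ has its own mass $m_{vw}$. Let $[x]=x+O(x^3)$ be an odd entire
function. The choices $x$, $2\sinh(x/2)$ and $\theta_1(x)/\theta_1'(0)$ give
the theories in four, five and six dimensions. For a finite sum of formal
exponentials write $[\sum n_ue^u]=\prod[u]^{n_u}$ and $(e^u)^*=e^{-u}$.

In a multipartition $\lambda=(\lambda^\alpha)$, the box in row $r$ and
column $s$ of $\lambda^\alpha$ has content
$c(\square)=a_\alpha+(r-1)\h+(s-1)\ep$. Put
$N_v=\sum_{\alpha\in A_v}e^{a_\alpha}$, let $K_v$ be the sum of
$e^{c(\square)}$ over the boxes at $v$, and set
\begin{gather}
 E_{vw}=N_vK_w^*+e^{\h+\ep}K_vN_w^*-(1-e^\h)(1-e^\ep)K_vK_w^*,\notag\\
 z_\lambda=\prod_v\prod_{\square\text{ at }v}M_v(c(\square))\cdot
 \frac{\prod_{v\to w}[e^{m_{vw}}E_{vw}]}{\prod_v[E_{vv}]}.
 \label{eq:weight}
\end{gather}
The functions $M_v$ account for fundamental matter, Chern--Simons terms and
ratios of gauge couplings. The partition function and the instanton
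superpotential are the formal series
\begin{equation}\label{eq:ZW}
 Z=\sum_\lambda q^{|\lambda|}z_\lambda,\qquad
 W=\lim_{\ep\to0}\ep\log Z=\sum_{k\ge1}W_kq^k.
\end{equation}
The existence of the limit is included in Corollary~\ref{cor:limit}.

Throughout we fix $\h\ne0$ and a base point $a^0$. We assume that no
\emph{nonzero} number $a^0_\alpha-a^0_\beta+r\h$, with $\alpha,\beta$ at the
same vertex and $r\in\ZZ$, is a zero of $[x]$. In four dimensions this is no
condition. In five and six it excludes torsion values of $\h$ and fixes a
suitable choice of the $a^0_\alpha$ modulo periods.

Call $a^0$ a \emph{simple resonance of order $j\ge1$} if two colours $1,2$
at one vertex satisfy $a_1^0-a_2^0=j\h$, and no other pair of colours at a
common vertex has difference in $\h\ZZ$. We then vary
\[
 \delta=a_1-a_2-j\h,
\]
keeping $a_1+a_2$ and all other parameters fixed. We write $\Pol$ for the
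principal part, taken coefficientwise in $q$.

\begin{theorem}[Resummation of the poles]\label{thm:main}
Let $a^0$ be a simple resonance of order $j$.
\begin{enumerate}
\item[(i)] The principal part of $W_k$ is a linear combination of the odd
powers $\delta^{1-2n}$ with $1\le n\le k/j$.
\item[(ii)] Suppose that $\kappa=-\Res_{\delta=0}W_j$ is nonzero. Then
\begin{equation}\label{eq:ansatz}
 \Pol W=\sum_{k\ge1}q^{\,k-1+j/2}\,g_k\!\left(\frac{q^{j/2}}{\delta}\right),
\end{equation}
where the $g_k$ are odd power series given by
\begin{align}
 g_1(z)&=\frac1z\left(\log\frac{1+\sqrt{1+4\kappa z^2}}2
          +1-\sqrt{1+4\kappa z^2}\right),\label{eq:g1}\\
 g_k(z)&=\frac{(1+4\kappa z^2)^{5/2-k}\,Q_k(z^2)+P_k(z^2)}{z^{2k-1}},
          \qquad k\ge2,\label{eq:gk}
\end{align}
for polynomials with $\deg Q_k\le2k-3$ and $\deg P_k\le k-1$.
\end{enumerate}
\end{theorem}

The constant $\kappa$ is the explicit product \eqref{eq:zeta} evaluated at
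the origin. For pure $U(2)$ theory, Theorem~\ref{thm:main} proves the
conjecture of \cite{GMS}; the conventions are compared in
Section~\ref{sec:examples}. With fundamental matter it gives the form
stated in \cite[(3.41)]{BGPT}. Through the AGT relation \cite{AGT,AFLT}, the
theorem also applies to classical Virasoro blocks with any number of points
in the comb and necklace channels.

\subsection{The reduction mechanism}
Now let $a^0$ be arbitrary and put $\eta_\alpha=a_\alpha-a_\alpha^0$. Two
colours at the same vertex lie in one \emph{cluster} if
$a^0_\alpha-a^0_\beta\in\h\ZZ$. In a cluster $C$ write
$a^0_\alpha=a_C+j_\alpha\h$ with integers $j_\alpha$ of minimum zero. Row $r$
of $\lambda^\alpha$ is assigned the \emph{level} $\ell=j_\alpha+r-1$. The
colours present at level $\ell$ form the set
$C_\ell=\{\alpha\in C:j_\alpha\le\ell\}$. For $\alpha\in C_\ell$ define
\begin{equation}\label{eq:rows}
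 d_{\alpha,\ell}=\lambda^\alpha_{\ell-j_\alpha+1},\qquad
 x_{\alpha,\ell}=\eta_\alpha+\ep\,d_{\alpha,\ell}.
\end{equation}
A level $\ell\ge0$ is \emph{resonant} if $C_\ell\ne C_{\ell+1}$. A
multipartition is \emph{resonant} if $d_{\alpha,\ell}=d_{\alpha,\ell+1}$ at
every nonresonant level of every cluster. At a simple resonance this means
that $\lambda^2$ is a rectangle $(n^j)$, $n\ge0$, and that all other
partitions are empty.

Finally, let $\pi(\lambda)$ be the collection, over all clusters and levels,
of the power sum differences
\begin{equation}\label{eq:pi}
 \sum_{\alpha\in C_\ell}x_{\alpha,\ell}^i
 -\sum_{\alpha\in C_{\ell-1}}x_{\alpha,\ell-1}^i,
 \qquad 1\le i\le|C_\ell|-|C_{\ell-1}|.
\end{equation}
There are as many of these as there are colours. At a simple resonance they
are $\eta_1-n\ep$, $\eta_2+n\ep$ and the remaining $\eta_\alpha$.

\begin{theorem}[Resonant reduction]\label{thm:reduction}
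There is a unique series $\cF=\sum_{k\ge1}\cF_k(\pi,\ep)q^k$, whose
coefficients are holomorphic germs at $(\pi,\ep)=0$, such that
\begin{equation}\label{eq:reduction}
 Z=\sum_{\lambda\ \mathrm{resonant}}q^{|\lambda|}z_\lambda
      \exp\frac{\cF(\pi(\lambda),\ep)}{\ep}.
\end{equation}
The germs $\cF_k$ depend holomorphically on the masses.
\end{theorem}

The identity is between meromorphic germs at $(\eta,\ep)=0$, at each order
in $q$. Its content is the regularity of $\cF$. Once the resonant
multipartitions are accounted for, the others create no further singularity.
We write $F=\cF|_{\ep=0}$.

\subsection{Flag manifolds and band edges}
Let $\ell_1<\dots<\ell_R$ be the resonant levels of a cluster $C$, and put
$\ell_0=-1$. On a resonant multipartition, $x_{\alpha,\ell}$ has a common
value $x_\alpha^{(i)}$ for $\ell_{i-1}<\ell\le\ell_i$, and equals
$\eta_\alpha$ for $\ell>\ell_R$. Thus $\pi$ is a polynomial function
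$\pi(x)$ of these variables. Set
\[
 B_0=1,\qquad B_i(s)=\prod_{\alpha\in C_{\ell_i}}\bigl(s-x_\alpha^{(i)}\bigr)
 \quad(1\le i\le R),\qquad B_{R+1}(s)=\prod_{\alpha\in C}(s-\eta_\alpha).
\]
Call the matter \emph{generic at $a^0$} if $M_v(a_\alpha^0+r\h)\ne0$ and
$[m_{vw}+a^0_\alpha-a^0_\beta+r\h]\ne0$ for all $\alpha\in A_v$,
$\beta\in A_w$ and $r\in\ZZ$.

\begin{theorem}[Flag manifold equations]\label{thm:flag}
Suppose that the matter is generic at $a^0$. For each resonant level there
is a power series $\Lambda_i(s)$ in $q$, nonzero at the origin, whose
coefficients are holomorphic germs in $s$ and in the coefficients of all the
polynomials $B$, with the following property. For generic $\eta$, let
$x_\alpha^{(i)}=\eta_\alpha+O(q)$ be the solution of the equations, taken
over all clusters,
\begin{equation}\label{eq:flag}
 B_{i+1}\bigl(x_\alpha^{(i)}\bigr)
 =q^{\ell_i-\ell_{i-1}}\,\Lambda_i\bigl(x_\alpha^{(i)}\bigr)\,
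   B_{i-1}\bigl(x_\alpha^{(i)}\bigr),\qquad\alpha\in C_{\ell_i}.
\end{equation}
Then
\begin{equation}\label{eq:Matone}
 q\partial_qW=(q\partial_qF)(\pi(x))+\sum_C\sum_{i}(\ell_i-\ell_{i-1})
       \sum_{\alpha\in C_{\ell_i}}\bigl(x_\alpha^{(i)}-\eta_\alpha\bigr).
\end{equation}
\end{theorem}

With constant $\Lambda_i$, the system \eqref{eq:flag} consists of the vacuum
equations of the sigma model on the manifold of flags of dimensions
$|C_{\ell_1}|<\dots<|C_{\ell_R}|$ in $\CC^{|C|}$, with twisted masses
$\eta_\alpha$. Theorem~\ref{thm:flag} is therefore an all order form of the
local description proposed in \cite[Section~3.2]{GMS}, for every flag type.

At a simple resonance the system reduces to one equation,
$p^2=\delta^2+4q^j\Lambda(p,\delta)$. Three further results follow from it.
Proposition~\ref{prop:closed} gives a necessary and sufficient condition for
all poles to disappear. Proposition~\ref{prop:dual} gives an exact formula
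for the dual quantum period $a_D$. It implies that $\exp(a_D)=1$ at both
band edges, as conjectured in \cite{JP}. Proposition~\ref{prop:branch} shows
that, for asymptotically free or conformal theories in four dimensions, the
summed function has two square root branch points in place of the poles.

\subsection{Instanton poles and related work}
For a Hill equation, the two-sheeted behaviour of an eigenvalue near a gap
belongs to classical Floquet theory. In gauge theory, Jeong \cite{Jeong}
obtained the split eigenvalues at a resonance from surface defects. The
leading function \eqref{eq:g1} is the superpotential of the
$\mathbb P^1$ model, as observed in \cite{GMS}, where the full flag model
was also extracted at leading order. The most singular terms were studied
from the conformal block side in \cite{AL,AGL}. The closest all order
statements are those of \cite{BGPT,JP}. They concern rank one, start from
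the ansatz \eqref{eq:ansatz}, and infer the general form from finitely many
of the functions $g_k$.

Several ingredients of our proof are known. Products over rows go back to
\cite{NO}, and their saddle point equations are used in \cite{Pog,NPS}.
The residue recursion for $Z$ is due to Zamolodchikov \cite{Zam} for
Virasoro blocks, and to Sysoeva and Bykov \cite{SB} for $SU(N)$ with
fundamental and adjoint matter. We need a version with insertions and with
the number of boxes at each level fixed, which we prove directly. The kernel
in that proof is of the Mellin--Barnes type familiar from Toda eigenfunctions
\cite{KL}. Characterizing a series by its residue recursion is Givental's
method \cite{Giv}, and the right side of \eqref{eq:reduction} has the shape
of a big $I$-function \cite{CFK}. Li \cite{Li} controls a full principal part
by content products times a regular exponential, followed by a triangular
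induction, in the different setting of a conifold point. The new step here
is that the resonant multipartitions form a subsum closed under the residue
recursion, which yields Theorem~\ref{thm:reduction}.

Except in Proposition~\ref{prop:branch}, all statements are formal in $q$.
We do not treat nonunitary gauge groups, or the conjectures of \cite{JP}
on surface defects.

Section~\ref{sec:rows} establishes the row product formula, the
semiclassical limit and the residue recursion. Section~\ref{sec:reduction}
proves the three theorems. Section~\ref{sec:edges} contains the consequences
for band edges and the examples.

\section{Row coordinates and residues}\label{sec:rows}

We regard the masses as variables. By the arm and leg formula
\cite[Theorem~2.11]{NY}, $E_{vw}$ is a sum, with positive coefficients, of
exponentials $e^{a_\alpha-a_\beta+r\h+s\ep}$ with $\alpha\in A_v$,
$\beta\in A_w$ and $r,s\in\ZZ$. For $v=w$ no exponent is identically zero.
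Hence $z_\lambda$ is entire in the masses. Its only possible polar divisors
through $(\eta,\ep)=0$ are
\begin{equation}\label{eq:divisors}
 \ep=0\qquad\text{and}\qquad \eta_\alpha-\eta_\beta=n\ep,
\end{equation}
where $\alpha\ne\beta$ lie in one cluster and $n\in\ZZ$. We treat the two
kinds of divisor separately. A point is called \emph{very general} if it
avoids a countable union of proper analytic subsets.

\subsection{The row product formula}
Choose $L$ larger than every $j_\alpha$ and than the level of every nonempty
row. For a row $I=(\alpha,\ell)$ with $\ell\le L$, write $d_I$, $x_I$ as in
\eqref{eq:rows}, and put $\eta_I=\eta_\alpha$ and $\xi_I=a_C+\ell\h$. Let
$X_v$ be the sum of $e^{\xi_I+x_I}$ over the rows at $v$ of level less than
$L$, and let $Y_v$ be the same sum over the rows of level $L$. Define
\begin{equation}\label{eq:U}
 U_{vw}=(1-e^\h)X_vX_w^*+Y_vX_w^*-e^\h X_vY_w^*,\qquad
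 U=\sum_vU_{vv}-\sum_{v\to w}e^{m_{vw}}U_{vw}.
\end{equation}
Thus $U$ is a sum of monomials $\pm e^{\mu+x_I-x_J}$, with $\mu$ independent
of $x$. It is symmetric in the variables of each level of each cluster,
including level $L$. For $d<0$ we read $\prod_{s=1}^df(s)$ as
$\prod_{s=d+1}^0f(s)^{-1}$.

\begin{lemma}[Row product formula]\label{lem:product}
With $v(I)$ the vertex of the row $I$, one has
\begin{equation}\label{eq:product}
 z_\lambda=\prod_I\prod_{s=0}^{d_I-1}M_{v(I)}(\xi_I+\eta_I+s\ep)
 \prod_{\pm e^{\mu+x_I-x_J}\text{ in }U}
 \Biggl(\prod_{s=1}^{d_I-d_J}[\mu+\eta_I-\eta_J+s\ep]\Biggr)^{\pm1}.
\end{equation}
The monomials in which $\mu$ is identically zero add up to
\begin{equation}\label{eq:U0}
 U^0=\sum_C\sum_{\ell<L}\Biggl(
 \sum_{\alpha,\beta\in C_\ell}e^{x_{\alpha,\ell}-x_{\beta,\ell}}
 -\sum_{\alpha\in C_\ell,\ \beta\in C_{\ell+1}}
       e^{x_{\alpha,\ell}-x_{\beta,\ell+1}}\Biggr).
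\end{equation}
\end{lemma}
\begin{proof}
Put $S_v=N_v-(1-e^\h)(1-e^\ep)K_v$. Summing $K_v$ along rows gives
$S_v=(1-e^\h)X_v+Y_v$. Expanding $S_vS_w^*$ in these two ways gives
\[
 E_{vw}=\frac{N_vN_w^*-S_vS_w^*}{(1-e^{-\h})(1-e^{-\ep})}
       =-\frac{U_{vw}(\lambda)-U_{vw}(\varnothing)}{1-e^{-\ep}}.
\]
Now use $(e^{u+d\ep}-e^u)/(1-e^{-\ep})=\sum_{s=1}^de^{u+s\ep}$. Formula
\eqref{eq:U0} is read off from \eqref{eq:U}.
\end{proof}

\subsection{The semiclassical limit away from resonances}
The next lemma is an algebraic form of the saddle point method for
hypergeometric series.

\begin{lemma}[Semiclassical limit]\label{lem:limit}
Let $\Bbbk$ be a commutative $\QQ$-algebra. Let $\sfc_n\in\Bbbk((\ep))$ be
indexed by tuples $n=(n_i)$ of nonnegative integers of a fixed finite
length, with $\sfc_0=1$. Suppose that
\begin{equation}\label{eq:ratio}
 \ep(n_i+1)\,\sfc_{n+e_i}=h_i(\ep n,\ep)\,\sfc_n,\qquad
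 h_i\in\Bbbk[[t,\ep]],
\end{equation}
where $e_i$ is the $i$th unit vector, and put $\cZ=\sum\sfc_nu^n$. Then
$\cW=\ep\log\cZ$ lies in $\Bbbk[[u,\ep]]$, and the series
$t_i=u_i\partial_{u_i}\cW|_{\ep=0}$ satisfy
\begin{equation}\label{eq:saddle}
 t_i=u_i\,h_i(t,0).
\end{equation}
For $g\in\Bbbk[[t,\ep]]$, the average $\cZ^{-1}\sum g(\ep n,\ep)\sfc_nu^n$
lies in $\Bbbk[[u,\ep]]$ and equals $g(t,0)$ at $\ep=0$.
\end{lemma}
\begin{proof}
Let $\theta_i=\ep u_i\partial_{u_i}$. Conjugation by $\cZ$ turns $\theta_i$
into $\theta_i+u_i\partial_{u_i}\cW$, so the average of $g$ is
\[
 \cZ^{-1}g(\theta,\ep)\cZ=g(\theta+u\partial_u\cW,\ep)\cdot1.
\]
At a fixed degree in $u$ only boundedly many factors $u\partial_u\cW$ occur,
so this expression converges $\ep$-adically. Equation \eqref{eq:ratio} says
that $\theta_i\cZ=u_ih_i(\theta,\ep)\cZ$, that is,
\[
 u_i\partial_{u_i}\cW=u_i\,h_i(\theta+u\partial_u\cW,\ep)\cdot1.
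\]
In degree $k$ the right side involves only terms of $\cW$ of degree less
than $k$. By induction $\cW$ contains no negative power of $\ep$. Setting
$\ep=0$ in both displays proves the remaining assertions.
\end{proof}

For $i=(\alpha,r)$, let $n_i=\lambda_r^\alpha-\lambda^\alpha_{r+1}$ be the
number of columns of height $r$ in $\lambda^\alpha$.

\begin{corollary}\label{cor:limit}
The coefficients of $\ep\log Z$ have no pole along $\ep=0$. The same holds
when $Z$ is replaced by the right side of \eqref{eq:reduction}, formed with
any series $\cF=O(q)$ with holomorphic coefficients.
\end{corollary}
\begin{proof}
Fix very general values of $\eta$ and of the masses. The variables $x_I$ are
affine functions of $t=\ep n$. Adding a column of height $r$ to
$\lambda^\alpha$ increases $d_I$ by one for the first $r$ rows of that
colour. Each inner product in \eqref{eq:product} then gains or loses at most
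one factor, which is a holomorphic function of $(t,\ep)$. A bracket of this
kind vanishes at $t=\ep=0$ only if it comes from a monomial of $U^0$ joining
consecutive rows of one colour. Just one of those products changes, and it
contributes $1/[\ep(n_i+1)]$. Therefore $z_\lambda$ satisfies
\eqref{eq:ratio}.

Modulo a fixed power of $q$, only finitely many heights occur in $Z$.
Lemma~\ref{lem:limit}, followed by the substitution $u_{\alpha,r}=q^r$,
gives the first assertion. The resonant multipartitions are those for which
$n_i=0$ outside a certain finite set of indices. For them take
$\Bbbk=\CC[[q]]$ and
\begin{equation}\label{eq:cn}
 \sfc_n=z_\lambda\exp\frac{\cF(\pi(\lambda),\ep)-\cF(\pi(\varnothing),\ep)}\ep.
\end{equation}
The exponential multiplies $h_i$ by the exponential of a difference quotient
of $\cF$, which lies in $1+q\Bbbk[[t,\ep]]$. The lemma applies again.
\end{proof}

\subsection{Residues at fixed degree}
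The \emph{degree} of $\lambda$ is the family $D(\lambda)$ of integers
$D_\ell=\sum_{\alpha\in C_\ell}d_{\alpha,\ell}$, one for each level of each
cluster. Call $g$ \emph{admissible} if it is a holomorphic germ at the origin
in $\ep$ and finitely many $x_{\alpha,\ell}$, is holomorphic in the masses,
and is symmetric in the variables of each level of each cluster. For any
finitely supported family of integers $D$, put
\[
 Z_D[g]=\sum_{D(\lambda)=D}z_\lambda\,g(x(\lambda)).
\]
The sum is finite and may be empty.

\begin{proposition}[Residue recursion]\label{prop:residue}
Let $\alpha\ne\beta$ lie in one cluster, with $j=j_\alpha-j_\beta\ge0$. Let
$H$ be the hyperplane $\eta_\alpha-\eta_\beta=n\ep$, and let $g$ be
admissible. If $j=0$ or $n\le0$, then $Z_D[g]$ has no pole along $H$.
Otherwise its pole is at most simple, and on $H$
\begin{equation}\label{eq:residue}
 (\eta_\alpha-\eta_\beta-n\ep)\,Z_D[g](\eta)
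   =\varrho_H\,Z_{D-n\mathbf 1}[g](\sigma\eta).
\end{equation}
Here $\sigma$ exchanges $\eta_\alpha$ and $\eta_\beta$, and $\mathbf 1$ is
the indicator function of the levels $j_\beta\le\ell<j_\alpha$ of this
cluster. The meromorphic function $\varrho_H$ on $H$ is independent of $D$
and $g$.
\end{proposition}
\begin{proof}
Rename the colours $\alpha=1$, $\beta=2$, and shift the levels so that
$j_2=0$ and $j_1=j$. Put $\delta=\eta_1-\eta_2$. We work near a very general
point $(\eta^*,\ep^*)$ of $H$ close to the origin, with very general masses,
and near its image under $\sigma$. At both points all $x_{1,\ell}$ and
$x_{2,\ell}$ lie in the lattice $\eta_2^*+\ep^*\ZZ$. In this proof,
``holomorphic'' means holomorphic near the finitely many lattice points that
occur. We may fix the partitions of all other colours. We then write
$D_\ell$ for the part of the degree carried by colours $1$ and $2$.

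\emph{Step 1: separation of the singular factors.}
Let $\mathsf K$ be the contribution to \eqref{eq:product} of the monomials
of $U^0$ involving only colours $1$ and $2$, with each $[u]$ replaced by $u$.
Every other factor involving these colours has the form
$\prod_{s=1}^df(u+s\ep)$ or its inverse. Here $f(u)$ is $[u]/u$, $[\mu+u]$ or
a translate of $M_v$. By the choice of the point, $f$ has no zero on the
relevant coset of $\ep^*\ZZ$. Near that coset choose a nonvanishing
holomorphic solution of $\Gamma_f(u)=f(u)\Gamma_f(u-\ep)$: set it equal to
one near one point and propagate. The factor becomes
$\Gamma_f(u+d\ep)/\Gamma_f(u)$. We use the same $\Gamma_f$ for factors
exchanged by the symmetries of $U$. This gives
\[
 z_\lambda\,g(x)=\mathsf K\,\Phi(x)/\Phi_0(\eta).
\]
The function $\Phi$ is holomorphic, depends on $\eta_1,\eta_2$ only through
$x$, and is symmetric in $(x_{1,\ell},x_{2,\ell})$ for each
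$j\le\ell\le L$ separately. The function $\Phi_0$ is a holomorphic unit,
independent of $\lambda$ and $g$.

Let $\gamma(u)=\ep^{-u/\ep}/\Gamma(1+u/\ep)$, for a local branch of
$\log\ep$. Then
\[
 \gamma(u-\ep)=u\gamma(u),\qquad
 \gamma(u)\gamma(-u)=\frac{\sin(\pi u/\ep)}{\pi u/\ep},
\]
and $\gamma$ is entire, with simple zeros exactly at the negative multiples
of $\ep$. For pairs $y=(y_1,y_2)$ and $y'=(y_1',y_2')$ put
\[
 \mathsf k(y'\mid y)=\frac{\prod_{r,s=1}^2\gamma(y'_r-y_s)}
       {\gamma(y'_1-y'_2)\,\gamma(y'_2-y'_1)}.
\]
With $x_\ell=(x_{1,\ell},x_{2,\ell})$, formula \eqref{eq:U0} gives, for $j\ge1$,
\begin{equation}\label{eq:K}
 \mathsf K=\frac1{\gamma(-\delta)}
 \prod_{\ell=0}^{j-2}\gamma(x_{2,\ell}-x_{2,\ell+1})
 \prod_{s=1}^2\gamma(x_{2,j-1}-x_{s,j})
 \prod_{\ell=j}^{L-1}\mathsf k(x_\ell\mid x_{\ell+1}).
\end{equation}
For $j=0$ only the last product is present.

\emph{Step 2: summation over one level.}
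Let $f$ be a symmetric holomorphic function of a pair, and let $d\in\ZZ$.
Define $T_df(y)=\sum\mathsf k(y'\mid y)f(y')$, where $y'_s=y_s+d_s\ep$ and
the sum is over $d_1,d_2\ge0$ with $d_1+d_2=d$. This function is symmetric,
and we claim that it is holomorphic. Indeed,
\[
 T_df(y)=\frac{(-1)^d\pi}{\ep\sin(\pi(y_1-y_2)/\ep)}
   \sum_{y'}(y_1'-y_2')\,f(y')\prod_{r,s}\gamma(y'_r-y_s).
\]
Suppose that $y_1-y_2\in\ep\ZZ$. The product of the $\gamma$'s is then
nonzero exactly when $y'_r-y_s\in\ep\ZZ_{\ge0}$ for all $r$ and $s$. The set
of such $y'$ with the prescribed sum is stable under
$y_1'\leftrightarrow y_2'$, and the summand changes sign. So the sum
vanishes, and this cancels the simple zero of the sine. The same argument
applies if $f$ also depends symmetrically on $y$, or on further parameters.

\emph{Step 3: the residue.}
Apply Step 2 successively at the levels $\ell=j,\dots,L-1$, with
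$d=D_\ell-D_{\ell+1}$, treating $x_{2,0},\dots,x_{2,j-1}$ as parameters.
Recall that $x_L=(\eta_1,\eta_2)$. For $j=0$ the sum is holomorphic, as
asserted. For $j\ge1$ it equals
\begin{equation}\label{eq:Psi}
 \frac{\Psi(\eta_2+D_0\ep,\dots,\eta_2+D_{j-1}\ep;\ \eta_1,\eta_2)}
      {\gamma(-\delta)\,\Phi_0(\eta)},
\end{equation}
where $\Psi$ is holomorphic, symmetric in its last two arguments, and
independent of $D_0,\dots,D_{j-1}$. This holds for all integers
$D_0,\dots,D_{j-1}$, since a term with $d_{2,\ell}<d_{2,\ell+1}$ is killed by
a zero of $\gamma$ in \eqref{eq:K}.

The factor $\gamma(-\delta)$ is nonzero on $H$ for $n\le0$, and has a simple
zero for $n\ge1$. On $H$ we have $\eta_2+D_\ell\ep=\eta_1+(D_\ell-n)\ep$. The
numerator of \eqref{eq:Psi} is therefore unchanged when $(D,\eta)$ is
replaced by $(D-n\mathbf1,\sigma\eta)$. This proves \eqref{eq:residue} with
\[
 \varrho_H=\frac{(\delta-n\ep)\,\gamma(\delta)\,\Phi_0(\sigma\eta)}
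                {\gamma(-\delta)\,\Phi_0(\eta)}\bigg|_H.
\]
This factor does not depend on $D$, on $g$ or on the other partitions, so we
may sum over the latter. Taking $D=n\mathbf1$ and $g=1$ identifies it with
the residue of $Z_{n\mathbf1}[1]$. It is thus meromorphic on $H$ and
independent of all choices.
\end{proof}

\section{Resonant reduction and the all order resummation}\label{sec:reduction}

\subsection{Construction of the regular exponent}
Since $d_{\alpha,\ell}\ge d_{\alpha,\ell+1}$, a multipartition is resonant if
and only if its degree satisfies
\begin{equation}\label{eq:resonant-degree}
 D_\ell=D_{\ell+1}\quad\text{at every nonresonant level }\ell\ge0.
\end{equation}
The family $\mathbf1$ of Proposition~\ref{prop:residue} can jump only at
$\ell=j_\beta-1$ and $\ell=j_\alpha-1$. It therefore satisfies
\eqref{eq:resonant-degree}, and subtracting $n\mathbf1$ preserves that
condition.

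\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
We construct the $\cF_k$ by induction. Suppose that holomorphic germs
$\cF_1,\dots,\cF_{k-1}$ have been found such that the right side $Z^{(k)}$ of
\eqref{eq:reduction}, formed with $\sum_{i<k}\cF_iq^i$, is congruent to $Z$
modulo $q^k$. For $k=1$ this holds trivially. Adding $\cF_kq^k$ to the
exponent changes the right side by
$q^k\cF_k(\pi(\varnothing),\ep)/\ep+O(q^{k+1})$. We must therefore have
\[
 \cF_k(\pi(\varnothing),\ep)=G,\qquad
 G:=\ep\,[q^k]\bigl(Z-Z^{(k)}\bigr)
   =[q^k]\bigl(\ep\log Z-\ep\log Z^{(k)}\bigr).
\]
The germ $G$ is meromorphic, with poles at most along \eqref{eq:divisors}.
By Corollary~\ref{cor:limit}, the last expression has no pole along $\ep=0$.

Consider one of the other hyperplanes $H$. Each coefficient in $q$ of the
exponential in $Z^{(k)}$ is an admissible function divided by a power of
$\ep$. Sum Proposition~\ref{prop:residue} over all $D$ in the case of $Z$,
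and over the $D$ satisfying \eqref{eq:resonant-degree} in the case of
$Z^{(k)}$. If $j=0$ or $n\le0$, neither series has a pole along $H$.
Otherwise both have at most a simple pole, and on $H$
\[
 (\eta_\alpha-\eta_\beta-n\ep)\bigl(Z-Z^{(k)}\bigr)(\eta)
   =q^{jn}\varrho_H\,\bigl(Z-Z^{(k)}\bigr)(\sigma\eta).
\]
The right side is $O(q^{k+1})$, because $jn\ge1$. Thus $G$ has no polar
divisor, and is holomorphic in $\eta$, $\ep$ and the masses.

Both $Z$ and $Z^{(k)}$ are invariant under permutations of the $\eta_\alpha$
within each block $C_\ell\setminus C_{\ell-1}$. Hence $G$ is a holomorphic
function of the first $|C_\ell|-|C_{\ell-1}|$ power sums of each block, in a
unique way. These power sums are the components of $\pi(\varnothing)$. This
defines $\cF_k$ and proves its uniqueness.
\end{proof}

\subsection{The flag manifold equations}
\begin{proof}[Proof of Theorem~\ref{thm:flag}]
We apply Lemma~\ref{lem:limit} to \eqref{eq:cn}. Its variables are
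$t_{\alpha,i}=x_\alpha^{(i)}-x_\alpha^{(i+1)}$, where
$x_\alpha^{(R+1)}=\eta_\alpha$. On resonant multipartitions the terms of
\eqref{eq:U0} at nonresonant levels cancel.

Increase $x_\alpha^{(i)}$ by $\ep$, and let $\ep\to0$ with $x$ fixed and
generic. By \eqref{eq:product}, the remaining terms of $U^0$ multiply the
weight by
\[
 \pm\prod_\beta\bigl[x_\beta^{(i-1)}-x_\alpha^{(i)}\bigr]\Big/
    \prod_\beta\bigl[x_\alpha^{(i)}-x_\beta^{(i+1)}\bigr].
\]
The other monomials and the functions $M_v$ contribute units, since the
matter is generic. Their product is the value at $s=x_\alpha^{(i)}$ of a
function of $s$ which is symmetric in each group of variables. Here a
monomial in which both rows move contributes nothing, and may be counted as
$[\mu]/[\mu]$. The exponential contributes
$\exp(\partial F(\pi(x))/\partial x_\alpha^{(i)})$, which has the same form
by \eqref{eq:pi}. The total factor is therefore
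\[
 \tau_{\alpha,i}=\Lambda_i(s)\,B_{i-1}(s)/B_{i+1}(s)\big|_{s=x_\alpha^{(i)}},
\]
with $\Lambda_i$ as in the statement.

A column of $\lambda^\alpha$ ending at level $\ell_i$ increases
$x_\alpha^{(i')}$ for all $i'\le i$ with $\alpha\in C_{\ell_{i'}}$. Its
height is the sum of $\ell_{i'}-\ell_{i'-1}$ over these $i'$. The series
$t_{\alpha,i}$ is nonzero, and after division by it \eqref{eq:saddle} reads
\[
 \prod_{i'}q^{\ell_{i'}-\ell_{i'-1}}\tau_{\alpha,i'}=1.
\]
Dividing consecutive equations gives \eqref{eq:flag}. The solution of the
stated form is unique, since the Jacobian at $q=0$ is triangular and
invertible for distinct $\eta_\alpha$.

Finally, by \eqref{eq:reduction}, $\ep q\partial_q\log Z$ is the average of
$\ep|\lambda|+(q\partial_q\cF)(\pi(\lambda),\ep)$. The last assertion of
Lemma~\ref{lem:limit} gives \eqref{eq:Matone}.
\end{proof}

\subsection{Rectangles and the content product}
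From now on $a^0$ is a simple resonance of order $j$ at the vertex $v$, and
the masses are arbitrary. For a family $y=(y_\alpha)$ define
\begin{equation}\label{eq:omega}
 \omega_v(c;y)=M_v(c)\,
 \frac{\displaystyle\prod_{w\to v}\prod_{\alpha\in A_w}[m_{wv}+y_\alpha-c]
       \prod_{v\to w}\prod_{\alpha\in A_w}[m_{vw}+c+\h+\ep-y_\alpha]}
      {\displaystyle\prod_{\alpha\in A_v}[y_\alpha-c]\,[c+\h+\ep-y_\alpha]}.
\end{equation}
Take $y_2=a_2+j\h$, and $y_\alpha=a_\alpha$ for the other colours. Then
$y_1=b+\delta/2$ and $y_2=b-\delta/2$, with $b$ fixed.

For the rectangle $\lambda^2=(n^j)$ we have
\[
 (1-e^\h)(1-e^\ep)K_v=e^{a_2}(1-e^{j\h})(1-e^{n\ep}),\qquad
 K_v^*=e^{-2a_2+(1-j)\h+(1-n)\ep}K_v.
\]
Substitution in $E_{vv}$ gives $E_{vv}=YK_v^*+e^{\h+\ep}K_vY^*$, where
$Y=\sum_{\alpha\in A_v}e^{y_\alpha}$. The weight of the rectangle is
consequently a content product:
\begin{equation}\label{eq:content}
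 z_{(n^j)}=\prod_{\square\in(n^j)}\omega_v(c(\square);y).
\end{equation}
Its next column has contents $b-p/2-i\h$, where $1\le i\le j$ and
$p=\delta-2n\ep$. The only denominators in that column which vanish at the
origin occur for $i=1$. They are $[(n+1)\ep]$ and $[(n+1)\ep-\delta]$. Hence
\begin{equation}\label{eq:zeta}
 \zeta(p,\delta)=\frac{p^2-\delta^2}4\,
    \prod_{i=1}^j\omega_v\Bigl(b-\frac p2-i\h;\,y\Bigr)\Big|_{\ep=0}
\end{equation}
is holomorphic at $p=\delta=0$. It is even in $\delta$, because
\eqref{eq:omega} is symmetric in $y_1$ and $y_2$.

The values $\eta_1-n\ep$ and $\eta_2+n\ep$ in $\pi(\lambda)$ have fixed sum
and difference $p$. We therefore regard $F$ as a function of one variable
$p$, and set
\begin{equation}\label{eq:Lambda}
 \Lambda(p,\delta)=\zeta(p,\delta)\,e^{-2F'(p)}\in\CC[[p,\delta^2,q]].
\end{equation}

\begin{proposition}[Normal form at a simple resonance]\label{prop:normal}
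One has
\begin{equation}\label{eq:normal}
 W=F(\delta)-\sum_{n\ge1}\frac{q^{jn}}{n\cdot n!}
  \left[\Bigl(\frac2p\,\partial_p\Bigr)^{n-1}
        \frac{\Lambda(p,\delta)^n}p\right]_{p=\delta}.
\end{equation}
Moreover, if $p=\delta+O(q)$ is the solution of
\begin{equation}\label{eq:curve}
 p^2=\delta^2+4q^j\Lambda(p,\delta),
\end{equation}
then
\begin{equation}\label{eq:energy}
 q\partial_qW=(q\partial_qF)(p)+\tfrac j2(\delta-p).
\end{equation}
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:limit} to \eqref{eq:cn}, with one variable $u$ and
$\Bbbk=\CC((\delta))[[q]]$. By \eqref{eq:content}, its hypothesis holds for
all masses, and $h(t,0)=\Lambda(\delta-2t,\delta)/(t-\delta)$. With
$p=\delta-2t$, equation \eqref{eq:saddle} becomes
$p^2=\delta^2+4u\Lambda(p,\delta)$. Theorem~\ref{thm:reduction} then shows
that $W$ is the value at $u=q^j$ of
\begin{equation}\label{eq:S}
 S(\delta,u)=F(\delta)+\int_0^u\frac{\delta-p}2\,\frac{du}u.
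\end{equation}
Lagrange inversion in the variable $p^2$ gives
\[
 p=\delta+\sum_{n\ge1}\frac{u^n}{n!}
 \left[\Bigl(\frac1{2p}\,\partial_p\Bigr)^{n-1}
       \frac{(4\Lambda)^n}{2p}\right]_{p=\delta},
\]
and \eqref{eq:normal} follows. Equation \eqref{eq:energy} is obtained by
averaging, exactly as \eqref{eq:Matone} was.
\end{proof}

\subsection{The polar part}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
Expand $\Lambda^n$ in monomials $p^i\delta^{2s}q^r$. If $i$ is odd, then
$(p^{-1}\partial_p)^{n-1}p^{i-1}$ is a polynomial, and the monomial gives no
pole in \eqref{eq:normal}. If $i=2l$, then
\begin{equation}\label{eq:monomial}
 \frac1{n!}\Bigl(\frac2p\,\partial_p\Bigr)^{n-1}p^{2l-1}
 =\frac{4^n}{4l+2}\binom{l+1/2}n\,p^{2l+1-2n}.
\end{equation}
The resulting power $\delta^{2(l+s-n)+1}$ is odd, and it is multiplied by
$q^{jn+r}$. Since $F$ is regular, this proves (i). It also shows that
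$\kappa=\zeta(0,0)$.

Suppose that $\kappa\ne0$, and write
\[
 \Lambda^n=\kappa^n\sum_{i,s,r\ge0}\chi_{i,s,r}(n)\,p^i\delta^{2s}q^r.
\]
By the binomial theorem, $\chi_{i,s,r}$ is a polynomial in $n$ of degree at
most $i+s+r$. It vanishes at $n=0$ unless $i=s=r=0$, in which case it
equals one. Put $z=q^{j/2}/\delta$ and $w=4\kappa z^2$. Collecting the polar
terms of \eqref{eq:normal} by means of \eqref{eq:monomial}, we obtain
\eqref{eq:ansatz} with
\begin{equation}\label{eq:gk-explicit}
 g_k(z)=-\sum_{r+j(l+s)=k-1}\frac{z^{-2(l+s)-1}}{4l+2}
   \sum_{n>l+s}\frac{\chi_{2l,s,r}(n)}n\binom{l+1/2}nw^n.
\end{equation}
The outer sum is finite. For $k=1$ we get
\[
 g_1(z)=-\frac1{2z}\int_0^w\bigl(\sqrt{1+w'}-1\bigr)\frac{dw'}{w'},
\]
which is \eqref{eq:g1}.

For $k\ge2$, the quotient $\chi_{2l,s,r}(n)/n$ is a polynomial of degree at
most $d=2l+s+r-1$. Replace $n$ in it by $w\partial_w$ and apply the result to
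$(1+w)^{l+1/2}$. This shows that the inner sum of \eqref{eq:gk-explicit} is
\[
 (1+w)^{3/2-l-s-r}\,\widetilde Q(w)+\widetilde P(w),\qquad
 \deg\widetilde Q\le d,\quad\deg\widetilde P\le l+s,
\]
where $\widetilde P$ removes the terms with $n\le l+s$. Since
$l+s+r\le k-1$, the exponent of $1+w$ is at least $5/2-k$. After
multiplication by $z^{2k-1}$, this term contributes to $P_k$ a polynomial in
$z^2$ of degree at most $(k-1-l-s)+(l+s)=k-1$. Its contribution to $Q_k$ has
degree at most
\[
 (k-1-l-s)+(k-1-l-s-r)+d=2k-3-s.
\]
This proves \eqref{eq:gk}.
\end{proof}

\section{Closed gaps, dual periods, and branch points}\label{sec:edges}

\subsection{A criterion for a closed gap}
The vanishing of $\kappa$ removes the leading poles, but it need not remove
the others.

\begin{proposition}[Closed gaps]\label{prop:closed}
All coefficients $W_k$ are regular at $\delta=0$ if and only if $\zeta$
vanishes to order at least two at $p=\delta=0$.
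\end{proposition}
\begin{proof}
If the order is at least two, then $\Lambda^n$ has order at least $2n$ in
$(p,\delta)$. The operations in \eqref{eq:normal} lower the total degree by
$2n-1$, so no pole remains. If the order is zero, $W_j$ has a pole. If it is
one, then $\zeta=\kappa'p+\cdots$ with $\kappa'\ne0$, since $\zeta$ is even
in $\delta$. The term $n=1$ is now regular, and the term $n=2$ gives
$\Pol W_{2j}=-\kappa'^2/(2\delta)$.
\end{proof}

\subsection{The dual period at a band edge}
Assume that $\kappa\ne0$. Substitute $\delta=q^{j/2}/z$ and expand in
$q^{1/2}$ at fixed $z$, as in \eqref{eq:ansatz}. Solving \eqref{eq:curve}
order by order gives
\[
 p=q^{j/2}\bigl(\upsilon+O(q^{1/2})\bigr),\qquad
 \upsilon=\sqrt{z^{-2}+4\kappa},
\]
with all coefficients in $\CC[z^{-1},\upsilon^{\pm1}]$. The two
\emph{lateral limits} are the termwise limits $z\to\infty$ with
$\upsilon\to\pm2\sqrt\kappa$. They correspond to the two band edges. In
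both, $\delta$ tends to zero and $p$ tends to a nonzero series.

\begin{proposition}[Exact dual period]\label{prop:dual}
If $\kappa\ne0$ and $p$ is the solution of \eqref{eq:curve}, then
\begin{equation}\label{eq:dual}
 \frac{\delta^2\,e^{2\partial_\delta W}}{q^j\zeta(\delta,\delta)}
 =\frac{p+\delta}{p-\delta}\,
  \exp\int_p^\delta\partial_\delta\log\zeta(p',\delta)\,dp'.
\end{equation}
Both lateral limits of this expression equal $1$.
\end{proposition}
\begin{proof}
Keep $u$ independent, as in \eqref{eq:S}. We claim that $2\partial_\delta S$
equals
\[
 \Xi(p,\delta)=2F'(p)+2\log\frac{p+\delta}{2\delta}
  +\log\frac{\zeta(\delta,\delta)}{\zeta(p,\delta)}
  +\int_p^\delta\partial_\delta\log\zeta(p',\delta)\,dp'.
\]
At $u=0$ we have $p=\delta$, and both sides are $2F'(\delta)$. The relation
between the variables is $\log u=\phi(p,\delta)$, where
$\phi=\log\bigl((p^2-\delta^2)/4\Lambda\bigr)$. Consequently
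\[
 u\partial_u(2\partial_\delta S)=1-\partial_\delta p\big|_u
   =\frac{\phi_p+\phi_\delta}{\phi_p},\qquad
 u\partial_u\Xi=\frac{\Xi_p}{\phi_p}.
\]
Both numerators equal
$2/(p+\delta)+2F''(p)-(\partial_p+\partial_\delta)\log\zeta$, which proves
the claim. Exponentiating, and using
$e^{2F'(p)}/\zeta(p,\delta)=4u/(p^2-\delta^2)$, gives \eqref{eq:dual}.

In a lateral limit the fraction on the right tends to one. The integrand
vanishes at $\delta=0$, because $\zeta$ is even in $\delta$.
\end{proof}

Consider four dimensional $U(2)$ theory with $\h=1$, $a_1=-a_2=a$ and
$M(c)=\prod_f(c+m_f)$. At $2a=j$, formula \eqref{eq:zeta} gives
\begin{equation}\label{eq:kappa}
 \kappa=\frac1{(j!\,(j-1)!)^2}\prod_f\prod_{r=0}^{j-1}
          \Bigl(m_f-\frac j2+r\Bigr).
\end{equation}
The dual period is the $a$-derivative of the full superpotential. With the
Gamma function normalization of the one-loop term, it is given by
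\begin{equation}\label{eq:aD}
 \exp(a_D)=q^{-2a}\,\frac{\Gamma(1+2a)^2}{\Gamma(1-2a)^2}
   \prod_f\frac{\Gamma(m_f-a)}{\Gamma(m_f+a)}\;e^{\partial_aW}.
\end{equation}
In this normalization, the following is the conjecture of Jeong and Pedroni
\cite[Section~1]{JP}.

\begin{corollary}
For every $j\ge1$ with $\kappa\ne0$, both lateral limits of $\exp(a_D)$ at
$2a=\pm j$ equal $1$.
\end{corollary}
\begin{proof}
For $2a=j+\delta$ we have $\partial_a=2\partial_\delta$. By
\eqref{eq:kappa}, the prefactor in \eqref{eq:aD} is
$q^{-j-\delta}\kappa^{-1}\delta^2(1+O(\delta))$. Now apply
Proposition~\ref{prop:dual}. Replacing $a$ by $-a$ inverts \eqref{eq:aD}.
\end{proof}

\subsection{Convergence and branch points}
Convergence away from the resonances has been studied for classical
conformal blocks in \cite{DGP,Men}. We give a direct argument for quivers,
and then use the regularity of $F$ to pass through the resonance.

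\begin{proposition}[Branch points]\label{prop:branch}
Let $[x]=x$, and let the $M_v$ be polynomials with
\begin{equation}\label{eq:beta}
 \deg M_v+\sum_{v\to w}|A_w|+\sum_{w\to v}|A_w|\le2|A_v|
 \qquad\text{for all }v.
\end{equation}
Let $a^0$ be a simple resonance of order $j$ at which the matter is generic.
Fix a small $\rho>0$. For sufficiently small $q\ne0$, the series
$q\partial_qW$ converges near the circle $|\delta|=\rho$. It continues to a
bounded two-valued function in the disc. The only singularities of this
function are two square root branch points, at
\[
 \delta=\pm2\sqrt{-\kappa q^j}\,\bigl(1+O(q)\bigr).
\]
\end{proposition}
\begin{proof}
\emph{Convergence of $W$.}
Take $a$ near the circle. Allow $L$ rows in each colour, and use the
variables $t_{\alpha,r}$ of Corollary~\ref{cor:limit}. For $I=(\alpha,r)$,
let $c_I=a_\alpha+(r-1)\h+\sum_{r'\ge r}t_{\alpha,r'}$ be the content of the
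next box in that row, and let $c_I^0$ be its value at $t=0$. By
\eqref{eq:product}, adding that box at a vertex $v$ multiplies $z_\lambda$
by a factor whose limit as $\ep\to0$ is $-R_v(c_I)$, where
\begin{equation}\label{eq:R}
 R_v(c)=\omega_v(c;a+L\h)\prod_J\psi_J(c-c_J)
       =\omega_v(c;a)\prod_J\frac{\psi_J(c-c_J)}{\psi_J(c-c_J^0)}.
\end{equation}
Here $\omega_v$ is taken at $\ep=0$, and $\psi_J(u)$ is the product of the
following factors: $(u-\h)/(u+\h)$ if $J$ is at $v$; $(m+u+\h)/(m+u)$ for
each arrow of mass $m$ from $v$ to $v(J)$; and $(m-u)/(m-u+\h)$ for each
arrow from $v(J)$ to $v$. The second equality follows by telescoping.

Let $I^\pm=(\alpha,r\pm1)$, with $c_{I^+}=a_\alpha+L\h$ if $r=L$. Set
\[
 R_I(c)=R_v(c)\,\frac{c+\h-c_{I^+}}{c-\h-c_{I^-}},
\]
omitting the denominator if $r=1$. Multiplying over the boxes of a column
gives $h_{\alpha,r}(t,0)=-\prod_{r'\le r}R_{(\alpha,r')}(c_{(\alpha,r')})$.

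Suppose that $\|t\|=\sum r|t_{\alpha,r}|$ is less than a small constant
$t_0$. Then $\sum_J|c_J-c_J^0|<t_0$. By the first expression in
\eqref{eq:R}, $R_I$ is holomorphic on a disc of fixed small radius about
$c_I^0$. By the second, it is bounded on the boundary of that disc,
uniformly in $I$ and $L$. Indeed, $\omega_v(c;a)$ is bounded at infinity by
\eqref{eq:beta}, and each ratio is $1+O(|c_J-c_J^0|)$. The maximum principle
gives $|h_{\alpha,r}(t,0)|\le C_0^r$, with $C_0$ independent of $L$ and
locally uniform in $a$.

The holomorphic map $t\mapsto(q^rh_{\alpha,r}(t,0))$ therefore has norm
$O(|q|)$ on the ball $\|t\|<t_0$. By Cauchy's estimates, it is a contraction
of the ball of half the radius for $|q|<q_0$, with $q_0$ independent of $L$.
Its fixed point is holomorphic in $q$, and
$q\partial_qW\equiv\sum r\,t_{\alpha,r}$ modulo $q^{L+1}$. Hence
$k|W_k|\le t_0q_0^{-k}$ for all $k$.

\emph{Convergence of $F$.}
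Equation \eqref{eq:dual} expresses $p-\delta$ as $q^j$ times a nonvanishing
holomorphic function of $(p,\delta,q)$, near $p=\delta$, $|\delta|=\rho$,
$q=0$. By the implicit function theorem, $\delta$ is a holomorphic function
of $(p,q)$ near $\{|p|=\rho\}\times\{0\}$. So is
$e^{-2F'(p)}=(p^2-\delta^2)/(4q^j\zeta)$. Thus the series $F'$ converges
uniformly on the circle for small $q$. By \eqref{eq:normal} and induction,
each coefficient of $F$ is holomorphic on $0<|p|\le\rho$, and by
Theorem~\ref{thm:reduction} it is regular at zero. The maximum principle
gives convergence of $F'$ on the whole disc. By \eqref{eq:S}, $F$ converges
as well.

\emph{The branch points.}
Equation \eqref{eq:curve} now defines an analytic curve. Weierstrass
preparation turns it into a monic quadratic equation in $p$, with
discriminant $4\bigl(\delta^2+4q^j\Delta(\delta^2,q)\bigr)$ and
$\Delta(0,0)=\kappa\ne0$. The discriminant has exactly the two stated simple
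zeros. By \eqref{eq:energy}, $q\partial_qW$ is the restriction to the curve
of a holomorphic function whose $p$-derivative is $-j/2+O(q)$. It is
therefore bounded, and it branches at both points.
\end{proof}

\subsection{Rank one examples}\label{sec:examples}
Let $[x]=x$ and $\h=1$, take one vertex with two colours, and put
$\nu=a_1-a_2$.

In the pure theory, $W_k$ is an even rational function of $\nu$. It vanishes
at infinity: the coefficient of $q^k$ in $\ep\log Z$ does so, and its
denominator is monic in $\nu$ by Corollary~\ref{cor:limit}. It is regular at
$\nu=0$ by Theorem~\ref{thm:reduction}, since no level is resonant there.
Hence $W_k$ is the sum of its principal parts at the nonzero integers, and
Theorem~\ref{thm:main} gives
\[
 -W=\sum_{j,k\ge1}q^{\,k-1+j/2}\left[
   g_k^{(j)}\!\left(\frac{q^{j/2}}{j-\nu}\right)
  +g_k^{(j)}\!\left(\frac{q^{j/2}}{j+\nu}\right)\right],
\]
where $g_k^{(j)}$ is given by \eqref{eq:g1} and \eqref{eq:gk} with
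$\kappa=(j!\,(j-1)!)^{-2}$. This is \cite[(31), (33), (34)]{GMS}, whose
expansion parameter is our $q^{1/2}$.

The first coefficients, recorded in \cite[(26)]{GMS}, are
\begin{gather*}
 W_1=-\frac2{\nu^2-1},\qquad
 W_2=-\frac{5\nu^2+7}{(\nu^2-1)^3(\nu^2-4)},\\
 W_3=-\frac{16(9\nu^4+58\nu^2+29)}{3(\nu^2-1)^5(\nu^2-4)(\nu^2-9)}.
\end{gather*}
At $\nu=1+\delta$ their principal parts are, respectively,
\[
 -\frac1\delta,\qquad \frac1{2\delta^3}+\frac1{2\delta},\qquad
 -\frac2{3\delta^5}-\frac5{6\delta^3}-\frac{125}{144\,\delta}.
\]
These values give a check on \eqref{eq:normal}. For $j=1$ we have
$\zeta^{-1}=(1+p/2)^2-\delta^2/4$, and $W_1$ determines
$F_1(p)=-1/\bigl((1+p)(2+p)\bigr)$. At order $q^2$ the terms $n=1$ and $n=2$
have principal parts $3/(2\delta)$ and $1/(2\delta^3)-1/\delta$. Their sum
is the principal part of $W_2$ displayed above.

With fundamental matter, each mass contributes at most a simple zero to
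$\zeta$. By Proposition~\ref{prop:closed}, the poles at $\nu=j$ disappear
exactly when at least two of the masses make their factor in
\eqref{eq:kappa} vanish. This confirms to all orders the locus found in
\cite{JP}. With one adjoint of mass $m$, the numerator of $\kappa$ is
$\prod_{r=1-j}^{j}(m+r)^2$, and the factors of $\zeta$ vanish in pairs. For
an integer $m\ge0$ the poles therefore survive exactly for $1\le j\le m$,
in agreement with the finite gap property of the Lam\'e potential
$m(m+1)\wp$.

\end{document}
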